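\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[KV vanishing fails in characteristic $3$: a short proof]
{A short proof that Kawamata--Viehweg vanishing fails for log del Pezzo surfaces in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In characteristic three, the quotient of $\PP^2$ by the derivation $x^2\partial_x+y^2\partial_y+z^2\partial_z$ is a klt del Pezzo surface of Picard rank one. Kawamata--Viehweg vanishing fails on it because $1/x$, $1/y$ and $1/z$ have the same derivative. This gives an elementary proof of a theorem of Bernasconi.
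\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kodaira-type vanishing theorems can fail in positive characteristic, already for surfaces (see \cite{Ray78}). For surfaces of del Pezzo type over a perfect field, only small primes cause trouble: Kawamata--Viehweg vanishing holds in large characteristic by \cite{CTW17}, and in fact for $p>5$ by \cite{ABL22}. There are counterexamples for $p=2$, $3$ and $5$, found in \cite{CT19}, \cite{Ber21} and \cite{ABL22} respectively.

In this article we give a short proof of Bernasconi's result in characteristic three, \cite[Theorem 1.1]{Ber21}:

\begin{thm}[See Proposition \ref{p-dP} and Theorem \ref{t-failure}]\label{t-main}
Over every field $k$ of characteristic three there is a normal projective surface $T$ with the following properties:
\begin{enumerate}
\item $T$ is klt and $-K_T$ is ample;
\item $\rho(T)=1$;
\item $H^1(T,\MO_T(-A))\neq 0$ for some ample $\Q$-Cartier Weil divisor $A$.
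\end{enumerate}
\end{thm}

The only earlier proof that we know is the original one. It blows up $\PP^1\times\PP^1$ nine times and contracts ten curves by a log MMP. It then computes $\chi(T,\MO_T(-A))$ on the resolution, using relative Kawamata--Viehweg vanishing, the Leray spectral sequence and Riemann--Roch. We need none of these steps. We take
\[
T=\Proj B,\qquad B=\{g\in k[x,y,z]\mid \partial g=0\},\qquad
\partial=x^2\partial_x+y^2\partial_y+z^2\partial_z .
\]
Since $T$ is a finite image of $\PP^2$, it has Picard rank one. The rest comes from the identity
\begin{equation}\label{e-key}
\partial(1/x)=\partial(1/y)=\partial(1/z)=-1 .
\end{equation}
It provides coordinates in which the three standard charts of $T$ are open subsets of a toric surface, and (1) can be read off from these. It also says that the constant $1$ lies locally in the image of $\partial\colon\MO_{\PP^2}(-1)\to\MO_{\PP^2}$, although $\MO_{\PP^2}(-1)$ has no non-zero global section. This gives (3).

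The main application of Theorem \ref{t-main} is \cite[Theorem 1.2]{Ber21}. We obtain it by applying the same argument to $\Spec B$:

\begin{thm}[See Theorem \ref{t-threefold}]\label{t-main2}
Over every field of characteristic three there is a normal $\Q$-factorial klt threefold that is not Cohen--Macaulay, and hence does not have rational singularities.
\end{thm}

\begin{remark}
The closest work to ours is that of Posva \cite{Pos25}, who studied the quotients of affine spaces by $\sum x_i^2\partial_{x_i}$. He observed that this derivation becomes multiplicative after one blow-up. Over an algebraically closed field, he proved that the threefold $\Spec B$ is $\Q$-factorial, canonical and not Cohen--Macaulay. Thus the derivation and the example of Section \ref{s-threefold} are his, although our proofs do not rely on his results. What we believe to be new is the proof of Theorem \ref{t-main} through the projective quotient and the identity \eqref{e-key}.

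Quotients by vector fields are a classical tool (see \cite{RS76} and \cite{Eke87}), and Maddock \cite{Mad16} used them to construct irregular del Pezzo surfaces over imperfect fields. Rational surfaces violating vanishing are described as inseparable covers of $\PP^2$ in \cite[Section 4]{CT18}. The idea of producing a class in $H^1$ from a section that is exact locally but not globally goes back to Tango \cite{Tan72} and Raynaud \cite{Ray78}.
\end{remark}

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}
\begin{enumerate}
\item We work over an arbitrary field $k$ of characteristic three. The function field of a variety $X$ is denoted by $K(X)$. For the singularities of the MMP we follow \cite{Kol13}. A \emph{klt del Pezzo surface} is a normal projective klt surface with ample anticanonical divisor.
\item Local sections of $\MO_{\PP^2}(m)$ are regarded as homogeneous rational functions of degree $m$ in $x,y,z$.
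\item Let $\pi\colon X'\to X$ be a finite morphism of normal varieties which is a homeomorphism. For a prime divisor $L\subset X'$ with image $E$ we set $\pi^*E=eL$, where $e$ is the positive integer such that $\operatorname{ord}_L=e\cdot\operatorname{ord}_E$ on $K(X)$. The resulting pull-back of Weil divisors is injective and commutes with $\dv$, and $D\geq 0$ if and only if $\pi^*D\geq0$. If some element of $K(X)$ has order $\pm1$ along $L$, then $\pi^*E=L$.
\end{enumerate}

\subsection{Toric quotients}
Let $V$ be a product of copies of $\PP^1$ and $\A^1$, with coordinates $u_1,\dots,u_n$. The derivation $\delta=\sum u_i\partial_{u_i}$ multiplies each Laurent monomial by its total degree. Hence its kernel on each standard affine chart of $V$ is spanned by the monomials of that chart which lie in
\[
M=\{u_1^{i_1}\cdots u_n^{i_n}\mid i_1+\dots+i_n\equiv0 \bmod 3\}.
\]
So the topological space $V$ with the sheaf of rings $\ker\delta\subset\MO_V$ is a normal toric variety, denoted by $V/\mu_3$. It has the same fan as $V$, and its character lattice is $M$.

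We need two standard facts of toric geometry. We recall their proofs, which are valid over any field.

\begin{lem}[cf. {\cite[Theorem 8.2.3 and Proposition 11.4.24]{CLS11}}]\label{l-toric}
Let $Q=V/\mu_3$ and let $\Delta$ be its reduced toric boundary.
\begin{enumerate}
\item If $m_1,\dots,m_n$ is a basis of $M$, then
\[\dv(dm_1\wedge\dots\wedge dm_n)=\dv(m_1\cdots m_n)-\Delta .\]
\item $Q$ is klt.
\end{enumerate}
\end{lem}

\begin{proof}
Up to sign, the form $\omega=\bigwedge_i dm_i/m_i$ does not depend on the basis. Near the generic point of a component of $\Delta$, a suitable basis identifies $Q$ with $\A^1\times\mathbb{G}_m^{n-1}$. Thus $\dv(\omega)=-\Delta$, which is (1).

As the fan is simplicial, $K_Q=-\Delta$ is $\Q$-Cartier. Let $g\colon Q'\to Q$ be a toric log resolution, with boundary $\Delta'$. The same argument gives $K_{Q'}=-\Delta'$, so $K_{Q'}-g^*K_Q=g^*\Delta-\Delta'$. Every component of $\Delta'$ maps into $\Delta$, so all coefficients of this divisor are greater than $-1$.
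\end{proof}

\section{A quotient of the plane in characteristic three}\label{s-surface}

This section contains the proof of Theorem \ref{t-main}.

\subsection{Construction}
Let $R=k[x,y,z]$ and let $B\subset R$ be the kernel of $\partial=x^2\partial_x+y^2\partial_y+z^2\partial_z$. Since $\partial$ is homogeneous of degree one and kills cubes, we have finite extensions of graded rings
\[
k[x^3,y^3,z^3]\subset B\subset R .
\]
Writing $g/h=gh^2/h^3$, we see that $\Frac B$ is the kernel of $\partial$ on $k(x,y,z)$. In particular $B=R\cap\Frac B$ is normal. Therefore
\[T:=\Proj B\]
is a normal projective surface, and the natural morphism $\pi\colon\PP^2\to T$ is a finite homeomorphism. We use $\pi$ to identify the two topological spaces, so that
\[
\MO_T=\ker\bigl(\partial\colon\MO_{\PP^2}\to\MO_{\PP^2}(1)\bigr).
\]
Permutations of $x,y,z$ commute with $\partial$, so they act on $T$. For a Weil divisor $D$ on $T$ we put $\deg D:=\deg\pi^*D$.

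\begin{lem}\label{l-rank}
The surface $T$ is $\Q$-factorial, $\rho(T)=1$, and every Weil divisor of positive degree is ample.
\end{lem}

\begin{proof}
Let $H$ be the Cartier divisor on $T$ cut out by $z^3$. It is ample, being the pull-back of a line under the finite morphism $T\to\Proj k[x^3,y^3,z^3]$. If $D$ is a Weil divisor of degree $d$, then $\pi^*D=\dv(g)$ for a homogeneous rational function $g$ of degree $d$. The function $(g/z^d)^3\in K(T)$ has divisor $3D-dH$. So $3D\sim dH$, and all three assertions follow.
\end{proof}

We now introduce toric coordinates. Put
\[
s=z\Bigl(\frac1z-\frac1x\Bigr)=\frac{x-z}{x},\qquad
t=z\Bigl(\frac1z-\frac1y\Bigr)=\frac{y-z}{y}.
\]
By \eqref{e-key}, $\partial$ kills the expressions in parentheses. Since $\partial z=z^2$, we get
\begin{equation}\label{e-linear}
\partial s=zs,\qquad \partial t=zt .
\end{equation}

For $\ell\in\{x,\,y,\,z,\,x-y,\,x-z,\,y-z\}$, let $L_\ell\subset\PP^2$ be the line $\ell=0$ and let $E_\ell\subset T$ be its image. The function $s/t\in K(T)$ has order $\pm1$ along $L_x$ and $L_{x-z}$. By symmetry, for all six lines we have
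\begin{equation}\label{e-lines}
\pi^*E_\ell=L_\ell .
\end{equation}

\begin{proposition}\label{p-dP}
The surface $T$ is klt, $-K_T$ is ample, and $\rho(T)=1$.
\end{proposition}

\begin{proof}
The functions $s$ and $t$ are M\"obius transforms of $x/z$ and $y/z$. They identify the chart $U=\{z\neq0\}\subset\PP^2$ with the open subset $\{s\neq1,\ t\neq1\}$ of $\PP^1\times\PP^1$. By \eqref{e-linear} we have $\partial=z(s\partial_s+t\partial_t)$ on $k(s,t)$, so $\pi(U)$ is an open subset of $(\PP^1\times\PP^1)/\mu_3$. It is klt by Lemma \ref{l-toric}(2), and by symmetry so is $T$.

Next we compute $K_T$. The monomials
\[
a=\frac st=\frac{y(x-z)}{x(y-z)},\qquad b=\frac1{t^3}=\Bigl(\frac{y}{y-z}\Bigr)^3
\]
form a basis of the character lattice. Consider the rational $2$-form $\eta=da\wedge db$ on $T$. On $\pi(U)$ we have
\[
\dv(ab)=E_{x-z}-E_x-4E_{y-z}+4E_y,\qquad
\Delta=E_{x-z}+E_x+E_{y-z}+E_y .
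\]
Hence Lemma \ref{l-toric}(1) gives
\[
\dv(\eta)|_{\pi(U)}=-2E_x+3E_y-5E_{y-z}.
\]
The only prime divisor outside $\pi(U)$ is $E_z$. Exchanging $y$ and $z$ sends $(a,b)$ to $(1-a,1-b)$, and so preserves $\eta$. Therefore $E_z$ has the same coefficient as $E_y$, and
\[
K_T=-2E_x+3E_y+3E_z-5E_{y-z}.
\]
By \eqref{e-lines} this divisor has degree $-1$. Lemma \ref{l-rank} now finishes the proof.
\end{proof}

\subsection{Failure of the Kawamata--Viehweg vanishing theorem}
The Weil divisor
\[A:=E_y+E_z-E_{y-z}\]
has degree one, so it is $\Q$-Cartier and ample by Lemma \ref{l-rank}.

\begin{thm}\label{t-failure}
We have $H^1(T,\MO_T(-A))\neq0$.
\end{thm}

\begin{proof}
The map $\partial\colon\MO_{\PP^2}(-1)\to\MO_{\PP^2}$ is $\MO_T$-linear. We first find its kernel. The rational section
\[w=\frac1z-\frac1y=\frac{y-z}{yz}\]
of $\MO_{\PP^2}(-1)$ satisfies $\partial w=0$ by \eqref{e-key}, and $\dv(w)=-\pi^*A$ by \eqref{e-lines}. Any other rational section is $\varphi w$ with $\varphi\in K(\PP^2)$. It is killed by $\partial$ if and only if $\varphi\in K(T)$, and then it is regular exactly where $\dv(\varphi)-A\geq0$. So the kernel is isomorphic to $\MO_T(-A)$. Denoting the image sheaf by $\mathcal I\subset\MO_{\PP^2}$, we obtain an exact sequence of $\MO_T$-modules
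\[
0\to\MO_T(-A)\xrightarrow{\ w\ }\MO_{\PP^2}(-1)\xrightarrow{\ \partial\ }\mathcal I\to0 .
\]
On the three standard charts, $-1/x$, $-1/y$ and $-1/z$ are regular sections of $\MO_{\PP^2}(-1)$, and $\partial$ maps each of them to $1$. Thus $1\in H^0(T,\mathcal I)$. Since $H^0(\PP^2,\MO_{\PP^2}(-1))=0$, the connecting homomorphism sends $1$ to a non-zero element of $H^1(T,\MO_T(-A))$.
\end{proof}

This completes the proof of Theorem \ref{t-main}.

\begin{remark}
The toric charts show that $T$ has seven singular points. The three coordinate points and $[1:1:1]$ are of type $\frac13(1,1)$, while $[0:1:1]$, $[1:0:1]$ and $[1:1:0]$ are of type $\frac13(1,2)$. The three components of $A$ meet at $[1:0:0]$, and each contains one further point of each type. This is the configuration of \cite[Section 3.1]{Ber21}, and we do not claim that the surface itself is new.
\end{remark}

\begin{remark}
With $3$ replaced by $p$, the construction and the proof of Theorem \ref{t-failure} work in any characteristic $p>0$. One finds
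\[K_T=-2E_x+pE_y+pE_z-(p+2)E_{y-z},\]
which has degree $p-4$. So the quotient is a del Pezzo surface exactly when $p=2$ or $p=3$.
\end{remark}

\section{A klt threefold that is not Cohen--Macaulay}\label{s-threefold}

To prove Theorem \ref{t-main2} we repeat the arguments of Section \ref{s-surface} for Posva's threefold $X:=\Spec B$. It is normal, and $q\colon\A^3\to X$ is a finite homeomorphism. Let $v\in X$ be the image of the origin.

\begin{thm}[cf. {\cite[Section 3]{Pos25}}]\label{t-threefold}
The threefold $X$ is $\Q$-factorial and klt, but it is not Cohen--Macaulay at $v$.
\end{thm}

\begin{proof}
If $D$ is a Weil divisor on $X$, then $q^*D=\dv(g)$ for some $g\in k(x,y,z)$, and $3D=\dv(g^3)$. So $X$ is $\Q$-factorial.

On $W=X\setminus\{v\}$ consider the exact sequence
\[
0\to\MO_W\to\MO_{\A^3\setminus\{0\}}\xrightarrow{\ \partial\ }\mathcal J\to0,
\]
where $\mathcal J$ is the image sheaf. By \eqref{e-key} we have $1\in H^0(W,\mathcal J)$. The global sections of the middle term are $R$, and $1\notin\partial R$ because $\partial$ raises degrees. As $X$ is affine, we get $H^2_v(X,\MO_X)\simeq H^1(W,\MO_W)\neq0$. Hence $X$ is not Cohen--Macaulay at $v$.

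It remains to show that $X$ is klt. Let $Y$ be the blow-up of $\A^3$ at the origin, equipped with the sheaf of functions killed by $\partial$. Equivalently, $Y$ is the normalisation in $K(X)$ of the blow-up of $\Spec k[x^3,y^3,z^3]$ at the origin. Thus there is a proper birational morphism $f\colon Y\to X$. The chart $\Spec k[z,x/z,y/z]=\A^1\times U$ of the blow-up of $\A^3$ has coordinates $z,s,t$, in which
\[\partial=z(z\partial_z+s\partial_s+t\partial_t)\]
by \eqref{e-linear}. So its image $Y_z\subset Y$ is an open subset of $(\A^1\times\PP^1\times\PP^1)/\mu_3$. By Lemma \ref{l-toric}(2) and symmetry, $Y$ is klt.

Let $G\subset Y$ be the image of the exceptional divisor, and let $D_\ell\subset Y$ be the image of the strict transform of the plane $\ell=0$. The monomials
\[
\alpha=\frac sz=\frac1z-\frac1x,\qquad
\beta=\frac tz=\frac1z-\frac1y,\qquad
\gamma=\frac1{z^3}
\]
form a basis of the character lattice. As in \eqref{e-lines}, the function $\alpha$ and symmetry show that $G$ and the six divisors $D_\ell$ have reduced pull-backs. On $Y_z$ the toric boundary is $D_{x-z}+D_x+D_{y-z}+D_y+G$, and $\alpha\beta\gamma=st/z^5$. For $\theta=d\alpha\wedge d\beta\wedge d\gamma$, Lemma \ref{l-toric}(1) therefore gives
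\[
\dv(\theta)|_{Y_z}=-2D_x-2D_y-6G .
\]
The only prime divisor outside $Y_z$ is $D_z$. Exchanging $y$ and $z$ sends $(\alpha,\beta,\gamma)$ to $(\alpha-\beta,-\beta,\gamma-\beta^3)$, and hence $\theta$ to $-\theta$. It follows that
\[
K_Y=-2(D_x+D_y+D_z+3G),\qquad\text{so}\qquad 3K_Y=\dv\bigl((xyz)^{-6}\bigr).
\]
Pushing forward, $3K_X$ is the divisor of the same function $(xyz)^{-6}\in K(X)$. Thus $K_Y=f^*K_X$, and $X$ is klt because $Y$ is.
\end{proof}

\end{document}
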